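\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Sharp bounds for the intersection of ACM curves]{Sharp bounds for the intersection of ACM curves in $\PP^3$}
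\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 14C17, Secondary 14H50}
\keywords{Arithmetically Cohen--Macaulay curve, $h$-vector, numerical character, determinantal surface}

\begin{abstract}
We give a closed formula, in terms of the two $h$-vectors, for the largest number of points in which two integral ACM curves in $\PP^3$ with the same initial degree can meet. The maximum is reached by smooth curves meeting transversally, and every extremal pair has an ACM union lying on an integral surface of the least possible degree. We prove the same for a large range of unequal initial degrees. For ACM curves that are not required to be integral, we find the maximum for every pair of $h$-vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the number of points that two arithmetically Cohen--Macaulay (ACM) curves in $\PP^3$ can have in common. The irreducible families of ACM curves are indexed by their $h$-vectors, so the most precise substitute for Bezout's theorem would be an answer to the following question of Hartshorne and Mir\'o-Roig \cite[Problem 8.1 (a), (b1), (b2)]{HM}.

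\begin{question}\label{question}
What is the largest number $N(h_1,h_2)$ of intersection points of two distinct integral ACM curves $C_1,C_2$ with $h$-vectors $h_1,h_2$? When it is reached, is $C_1\cup C_2$ ACM, and does it lie on an integral surface of the least degree allowed by $h_1$ and $h_2$?
\end{question}

Write $d_i$, $s_i$, $t_i$ for the degree, the initial degree and the second ideal degree of $C_i$. The main theorem of \cite{HM}, Theorem 4.4, has two parts. If the general plane section of $C=C_1\cup C_2$ has an $h$-vector of decreasing type, then $p_a(C)$ is at most the maximal genus $G_{CM}(d_1+d_2,\max(s_1,s_2))$ of an integral ACM curve of degree $d_1+d_2$ on no surface of degree less than $\max(s_1,s_2)$. Otherwise $C$ has initial degree $s_1+s_2$, and whenever this is so, $\#(C_1\cap C_2)\le\min(d_1s_2,d_2s_1)$. Neither bound is sharp in general. We replace them by exact values.

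To an $h$-vector $h$ and an integer $m$ at least its initial degree we attach the integers $a_1\le\dots\le a_m$ determined by
\begin{equation}\label{character}
\#\{j\mid a_j\le n\}=\min(n+1,m)-h(n)\qquad(n\ge0).
\end{equation}
We call $(a_j)$ the \emph{$m$-character} of $h$, and $\alpha_j=a_j-j+1$ its \emph{$m$-type}. If $\alpha,\beta$ are the $m$-types of $h_1,h_2$, and $\beta^*_j=\beta_{m+1-j}$, we put
\[
B_m(h_1,h_2)=\sum_{j=1}^m\alpha_j\beta^*_j+\sum_{1\le i<j\le m}\min(\alpha_i-\alpha_j,\ \beta^*_j-\beta^*_i).
\]
If instead $\alpha$ is the $s_1$-type of $h_1$ and $\beta$ is the $s_2$-type of $h_2$, we put
\[
B'(h_1,h_2)=\sum_{i=1}^{s_1}\sum_{j=1}^{s_2}\min(\alpha_i,\beta_j).
\]

\begin{theorem}\label{main}
Let $h_1,h_2$ be $h$-vectors of integral ACM curves.
\begin{itemize}
\item[(a)] If $s_1=s_2=s$, then $N(h_1,h_2)=B_s(h_1,h_2)$.
\item[(b)] If $s_1<s_2<t_1$ and $\max(t_1,t_2)\ge s_1+s_2-1$, then $N(h_1,h_2)=B'(h_1,h_2)$.
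\item[(c)] If $s_1<s_2$, $s_2-1\le t_1\le s_2$ and $d_2>s_2^2$, then $N(h_1,h_2)=B_{s_2}(h_1,h_2)$.
\end{itemize}
In each case the maximum is reached by smooth curves meeting transversally. For every pair reaching it, $C_1\cup C_2$ is ACM and lies on an integral surface of the least possible degree, which is $s_2$ in \textup{(a)} and \textup{(c)}, and $\max(t_1,t_2)$ in \textup{(b)}.
\end{theorem}

Part (a) answers Question \ref{question} completely for equal initial degrees. For fixed $s_1<s_2$, parts (b) and (c) answer it for all but finitely many pairs with $t_1\ge s_2-1$. We do not settle the other pairs. If integrality is dropped, however, there is an answer with no exceptions (Corollary \ref{all}): two ACM curves without common component satisfy
\[
\#(C_1\cap C_2)\le\sum_{a,b\ge0}\min(h_1(a),h_2(b)),
\]
and this is sharp for every pair of $h$-vectors.

For curves that need not be ACM, the sharp bound in terms of the degrees is due to Diaz \cite{D} and to Giuffrida; see \cite{C+} for the history and for recent work in $\PP^4$. Mir\'o-Roig and Ranestad \cite{MR} studied ACM curves defined by matrices whose entries all have the same degree, and their conjectured bound was proved in \cite{HM}. That paper also determines $N(h_1,h_2)$ for complete intersections, for $h$-vectors linked on a surface of minimal degree, and for pairs of the form $1,2,\dots,s,a$ and $1,2,\dots,s,b$. The case of a line is due to Nollet \cite{N}. The reduction to a general plane section, which is our starting point, is taken from \cite{HM}.

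The paper is organized as follows. Section 2 collects numerical facts. In section 3 we bound the character of a union of two zero-schemes in the plane in terms of the characters of the two parts. In section 4 we deduce the bounds $B_m$ and $B'$, and in section 5 we construct smooth curves reaching them. In section 6 we show that two curves of initial degree $s$ can meet maximally only on a common surface of degree $s$, and we finish the proof of Theorem \ref{main}. Section 7 describes what is left open.

The ground field $\kk$ is algebraically closed of characteristic zero. The symbol $\#(C_1\cap C_2)$ denotes the length of the scheme $C_1\cap C_2$, and the curves meet \emph{transversally} if this scheme is reduced. Since our extremal examples are transversal, the maxima are the same if one counts distinct points. We write $x_+=\max(x,0)$.

\section{Numerical invariants}

We recall some standard facts; see \cite{GP} and \cite[\S3]{HM}. The $h$-vector of a zero-scheme in $\PP^2$ is the first difference of its Hilbert function. The $h$-vector of an ACM curve is that of its general plane section. If $s$ is the initial degree, then $h(n)=n+1$ for $0\le n<s$, and $h$ is non-increasing from $s-1$ on. The second ideal degree is $t=\min\{n\ge s\mid h(n)<s\}$. In degrees less than $t$ the ideal consists of multiples of one form of degree $s$. One says that $h$ is of \emph{decreasing type} if it decreases strictly from $t-1$ on until it vanishes. These are exactly the $h$-vectors of integral ACM curves.

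The $s$-character is the numerical character of Gruson and Peskine, written in increasing order, and its least entry is $t$. The $m$-character is obtained from it by inserting the entries $s,s+1,\dots,m-1$. The $m$-type is a sequence of non-negative integers whose sum is the degree.

\begin{definition}
An integer $m\ge s$ is \emph{admissible} for $h$ if the $m$-character satisfies $a_{j+1}\le a_j+1$ for all $j$. Equivalently, $\alpha_j-\alpha_{j+1}\in\{0,1\}$ for all $j$.
\end{definition}

Every large $m$ is admissible. The integer $s$ is admissible if and only if $h$ is of decreasing type, and then the admissible integers are $s$ and all $m\ge t$.

Let $\gamma$ be a sequence of $m$ non-negative integers, with non-increasing rearrangement $\gamma^+$. We define an $h$-vector by
\[
h_\gamma(n)=\#\{j\mid j-1\le n<\gamma^+_j+j-1\}.
\]
Its $m$-character consists of the numbers $\gamma_j^++j-1$. If $m$ is admissible for $h$ and $\alpha$ is the $m$-type, then $h=h_\alpha$.

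Put $G(h)=\sum_n nh(n)$. Then
\begin{equation}\label{G}
G(h)=\sum_{j=1}^m\left(\binom{a_j}2-\binom{j-1}2\right),\qquad
G(h_\gamma)=\sum_j\binom{\gamma_j}2+\sum_{i<j}\min(\gamma_i,\gamma_j).
\end{equation}
When the degrees involved are admissible, the second formula gives
\begin{equation}\label{BG}
B_m=G(h_{\alpha+\beta^*})-G(h_1)-G(h_2),\qquad
B'=G(h_{(\alpha,\beta)})-G(h_1)-G(h_2),
\end{equation}
where $(\alpha,\beta)$ is the concatenation. Also, with $x_{ij}=\alpha_i-\alpha_j$ and $y_{ij}=\beta_j^*-\beta_i^*$, which lie between $0$ and $m-1$,
\begin{equation}\label{lower}
B_m=\frac{d_1d_2}m+\sum_{i<j}\Big(\min(x_{ij},y_{ij})-\frac{x_{ij}y_{ij}}m\Big)\ge\frac{d_1d_2}m.
\end{equation}

\begin{definition}
Let $h$ be an $h$-vector of degree $\sum\gamma_j$, with $m$-type $\nu$. We write $h\preceq\gamma$ if for every $r$ the sum $\nu_{m-r+1}+\dots+\nu_m$ is at most the sum of the $r$ smallest entries of $\gamma$.
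\end{definition}

\begin{lemma}\label{convex}
Suppose that the values of $\gamma$ form an interval of integers and that $h\preceq\gamma$. Then $G(h)\le G(h_\gamma)$, with equality only if $h=h_\gamma$.
\end{lemma}

\begin{proof}
The sequence $\gamma^+_j+j-1$ is non-decreasing, and by hypothesis it majorizes the $m$-character of $h$. Now use \eqref{G} and the strict convexity of $\binom x2$.
\end{proof}

An ACM curve of degree $d$ has genus $1-d+G(h)$. So Lemmas 3.7 and 4.1 of \cite{HM} can be stated together as follows.

\begin{lemma}\label{section}
Let $C_1,C_2$ be ACM curves without common component, and let $Z$ be a general plane section of $C_1\cup C_2$. Then
\[
\#(C_1\cap C_2)\le G(h_Z)-G(h_1)-G(h_2),
\]
with equality if and only if $C_1\cup C_2$ is ACM.
\end{lemma}

\section{The character of a union of points}

The inequalities of this section have the shape of the Lidskii--Wielandt inequalities for the eigenvalues of a sum of Hermitian matrices (see \cite{F}). We prove them with exterior powers and a Vandermonde determinant, a device that recalls the work of Dias da Silva and Hamidoune on restricted sums \cite{DH}.

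Let $Y\subset\PP^2$ be a reduced curve of degree $m$ with equation $f$. Let $Z_1,Z_2\subset Y$ be disjoint zero-schemes, and let $Z=Z_1\cup Z_2$. Choose general coordinates $x,y,z$, and put $A=\kk[y,z]$ and $R_Y=\kk[x,y,z]/(f)$. The ideals
\[
M_1=I_{Z_1}/(f),\qquad M_2=I_{Z_2}/(f),\qquad M=I_Z/(f)
\]
of $R_Y$ have depth two, so they are free $A$-modules of rank $m$. By \eqref{character}, the degrees of a homogeneous basis, which we always list in increasing order, form the $m$-character. Let $(n_j)$ and $\nu$ be the $m$-character and the $m$-type of $h_Z$.

Let $L$ be a general line through $(1:0:0)$, and number the points $p_1,\dots,p_m$ of $L\cap Y$ in any way. Evaluation at these points, with $z=1$, identifies the fibres of $R_Y,M_1,M_2,M$ over $L$ with $\kk^m$. Fix $r$, and let $W\subset\Hom_A(M,A)$ be spanned by the last $r$ elements of the dual basis. Its fibre is an $r$-dimensional subspace of $(\kk^m)^*$. We denote the Pl\"ucker coordinates of this subspace by $w_S$, where $S\subset\{1,\dots,m\}$ has $r$ elements.

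\begin{lemma}\label{key}
Suppose $w_S\ne0$. Suppose that for each $j\in S$ there are homogeneous elements $u_j\in M_1$ and $v_j\in M_2$, both nonzero at $p_j$, such that $u_j(p_i)=0$ for all $i<j$ and $v_j(p_i)=0$ for all $i>j$. Then
\[
\nu_{m-r+1}+\dots+\nu_m\le\sum_{j\in S}(\deg u_j+\deg v_j-m+1).
\]
\end{lemma}

\begin{proof}
We regard exterior powers over $A$ as modules of alternating tensors in the ring
\[
R_Y^{\otimes r}=A[x_1,\dots,x_r]/(f(x_1),\dots,f(x_r)).
\]
An alternating tensor lifts to an alternating polynomial, so it is the product of $\Delta=\prod_{i<j}(x_j-x_i)$ and a symmetric tensor. Write
\[
u=\bigwedge_{j\in S}u_j=\Delta u',\qquad v=\bigwedge_{j\in S}v_j=\Delta v',\qquad g=v'u=u'v.
\]
Then $g$ is alternating, of degree $\deg u+\deg v-\binom r2$. Since $M_i^{\otimes r}$ is an ideal, $g$ lies in $\bigwedge^rM_1\cap\bigwedge^rM_2$. No line through $(1:0:0)$ meets both $Z_1$ and $Z_2$. Hence, locally on $\PP^1=\operatorname{Proj}A$, one of $M_1,M_2$ equals $M$. As $\bigwedge^rM$ is free, it follows that $g\in\bigwedge^rM$.

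The Pl\"ucker coordinate of index $S'$ of an alternating tensor is its value at $(p_i)_{i\in S'}$. Thus $g_{S'}=u_{S'}v_{S'}/\Delta_{S'}$, where $\Delta_{S'}\neq0$. If $u_{S'}\ne0$, there is a bijection $\pi:S\to S'$ with $\pi(j)\ge j$ for all $j$. If $v_{S'}\ne0$, there is one with $\pi(j)\le j$ for all $j$. So $g_{S'}=0$ for $S'\ne S$, while $g_S\ne0$ by triangularity.

Consider the projection $\bigwedge^rM\to A(-n_{m-r+1}-\dots-n_m)$ defined by $W$. On the fibre over $L$ it sends $g$ to $w_Sg_S\ne0$. Therefore $n_{m-r+1}+\dots+n_m\le\deg g$, which is the assertion.
\end{proof}

If $Y$ is integral, the monodromy group of its line sections is the full symmetric group \cite{Ha}. By Bertini's theorem this remains true for a general pencil of lines. Consequently the fibre over $L$ of a submodule of $R_Y$ or of $\Hom_A(M,A)$, fixed in advance, has all its Pl\"ucker coordinates nonzero.

\begin{proposition}\label{one}
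Suppose that $Y$ is integral. Then $m$ is admissible for the $h$-vector of every zero-scheme on $Y$. If $\alpha,\beta$ are the $m$-types of $Z_1,Z_2$, then $h_Z\preceq\alpha+\beta^*$.
\end{proposition}

\begin{proof}
Let $(a_j)$, $(b_j)$ be the $m$-characters of $Z_1,Z_2$. The first assertion is proved as in \cite{GP}. If $a_{j+1}\ge a_j+2$, the first $j$ basis elements of $M_1$ span a submodule stable under $x$. This is a nonzero ideal of rank $j<m$ in the domain $R_Y$, which is impossible.

Now let $j$ be arbitrary. The span of the first $j$ basis elements of $M_1$ has no vanishing Pl\"ucker coordinate. So it contains an element $u_j$ of degree $a_j$ vanishing at $p_1,\dots,p_{j-1}$ and not at $p_j$. Likewise $M_2$ contains an element $v_j$ of degree $b_{m+1-j}$ vanishing at $p_{j+1},\dots,p_m$ and not at $p_j$. We have $a_j+b_{m+1-j}-m+1=\alpha_j+\beta^*_j$. All $w_S$ are nonzero, so Lemma \ref{key} applies to every $S$.
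\end{proof}

\begin{proposition}\label{two}
Suppose that $Y=Y_1\cup Y_2$, where $Y_i$ is integral of degree $m_i$, $Z_i\subset Y_i$, and $Z_1\cap Y_2=Z_2\cap Y_1=\emptyset$. Let $\alpha$ be the $m_1$-type of $Z_1$ and $\beta$ the $m_2$-type of $Z_2$. If the values of $(\alpha,\beta)$ form an interval, then $h_Z\preceq(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Let $(a_i)$, $(b_j)$ be the corresponding characters. Number the points so that $p_1,\dots,p_{m_1}\in Y_1$. For $j\le m_1$, choose $u_j\in I_{Z_1}$ of degree $a_j$ by applying the previous proof to $Y_1$. Let $v_j$ be the equation of $Y_2$ times $m_1-j$ general linear forms, one through each of $p_{j+1},\dots,p_{m_1}$. Then $\deg u_j+\deg v_j-m+1=\alpha_j$. Symmetrically, $p_{m+1-j}$ contributes $\beta_j$ for $j\le m_2$.

Suppose that the $r$ smallest entries of $(\alpha,\beta)$ consist of $e_1$ entries of $\alpha$ and $r-e_1$ entries of $\beta$. Let $S$ be the corresponding set of points. If $w_S\ne0$, Lemma \ref{key} gives the required inequality. So assume $w_S=0$.

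The monodromy group is now the product of the two symmetric groups. Indeed, it surjects onto each factor, and if $m_i\ge2$ a general tangent line of $Y_i$ gives a transposition in that factor alone. So the vanishing of $w_{S'}$ depends only on the number of points of $S'$ on $Y_1$. By basis exchange, the numbers for which $w_{S'}\ne0$ form an interval. After interchanging the two curves if necessary, we may assume that the largest such number $r_1$ is less than $e_1$. Put $r_2=r-r_1$ and $e=e_1-r_1$, so that $e\le r_2$ and $e\le m_1-r_1$.

Push the sequence $0\to\cI_{Z_1,Y_1}(-m_2)\to\cI_{Z,Y}\to\cI_{Z_2,Y_2}\to0$ forward to $\PP^1$ and dualize. We get
\[
0\to\bigoplus\cO(b_j)\to\bigoplus\cO(n_j)\to\bigoplus\cO(a_i+m_2)\to0.
\]
The image of $W$ on the right has rank $r_1$, so its intersection with the left term has rank $r_2$. Hence $n_{m-r+1}+\dots+n_m$ is at most the sum of the $r_1$ largest $a_i+m_2$ and the $r_2$ largest $b_j$. Write $\alpha_{(i)}$, $\beta_{(j)}$ for the entries in increasing order. The inequality becomes
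\begin{equation}\label{split}
\nu_{m-r+1}+\dots+\nu_m\le\sum_{i\le r_1}\alpha_{(i)}+\sum_{j\le r_2}\beta_{(j)}-r_2(m_1-r_1).
\end{equation}
By hypothesis $\beta_{(1)}\le\alpha_{(m_1)}+1$, so admissibility gives $\beta_{(j)}-\alpha_{(i)}\le j+m_1-i$. Therefore
\[
\sum_{k=0}^{e-1}\big(\beta_{(r_2-k)}-\alpha_{(r_1+1+k)}\big)\le e(r_2+m_1-r_1-e)\le r_2(m_1-r_1),
\]
the last step because $(r_2-e)(m_1-r_1-e)\ge0$. So the right side of \eqref{split} is at most $\sum_{i\le e_1}\alpha_{(i)}+\sum_{j\le r-e_1}\beta_{(j)}$, as required.
\end{proof}

\section{Bounds on the number of intersection points}

\begin{theorem}\label{bounds}
Let $C_1,C_2$ be ACM curves without common component, with $h$-vectors $h_1,h_2$.
\begin{itemize}
\item[(a)] If both lie on an integral surface of degree $m$, then
\[\#(C_1\cap C_2)\le B_m(h_1,h_2).\]
Equality holds if and only if $C_1\cup C_2$ is ACM with $h$-vector $h_{\alpha+\beta^*}$.
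\item[(b)] Suppose that $C_i$ is integral and lies on a surface $X_i$ of degree $s_i$, with $C_1\not\subset X_2$ and $C_2\not\subset X_1$. Then
\[\#(C_1\cap C_2)\le B'(h_1,h_2)\le\min(d_1s_2,d_2s_1).\]
If the first inequality is an equality, then $C_1\cup C_2$ is ACM. If moreover the values of $(\alpha,\beta)$ form an interval, its $h$-vector is $h_{(\alpha,\beta)}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A general plane section of the surface is integral, so Proposition \ref{one} applies. Consecutive entries of $\alpha+\beta^*$ differ by at most one, so its values form an interval. Now combine Lemmas \ref{convex} and \ref{section} with \eqref{BG}.

(b) The second inequality holds because $\sum\alpha_i=d_1$ and $\sum\beta_j=d_2$. The surface $X_i$ is integral, as it has minimal degree. If the values of $(\alpha,\beta)$ form an interval, argue as in (a) with Proposition \ref{two}. If not, we may assume that every $\beta_j$ exceeds every $\alpha_i$. Then $B'=d_1s_2=\min(d_1s_2,d_2s_1)$, and the bound follows from $C_1\cap C_2\subset C_1\cap X_2$. By \cite[Lemma 4.5]{HM}, two curves as in (b) that meet in $\min(d_1s_2,d_2s_1)$ points have an ACM union.
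\end{proof}

The hypothesis of (b) holds whenever $C_1\cup C_2$ has initial degree $s_1+s_2$. So (b) contains \cite[Theorem 4.4 (b)]{HM}.

\begin{example}
Let $s_1<s_2\le t$, and let $h_i(n)=\min(n+1,s_i)$ for $0\le n<t$ and $h_i(n)=0$ for $n\geq t$. Then $\alpha_i=t+1-i$ and $\beta_j=t+1-j$, and
\[
B'=\min(d_1s_2,d_2s_1)-\binom{s_1+1}3.
\]
\end{example}

\section{Existence of extremal curves}

Our extremal unions will be linearly equivalent to the following unions of plane curves.

\begin{lemma}\label{planes}
Let $\gamma$ be a sequence of non-negative integers. For $1\le k\le\max\gamma$, let $P_k$ be a reduced curve of degree $e_k=\#\{j\mid\gamma_j\ge k\}$ in a plane $H_k$. Assume that for $k<l$ the curve $P_l$ meets $H_k$ transversally, at points which lie on $P_k$ and on no third plane. Then $D=\bigcup P_k$ is ACM with $h$-vector $h_\gamma$.
\end{lemma}

\begin{proof}
Let $D'=\bigcup_{k\ge2}P_k$. The hypotheses give $D\cap H_1=P_1$ as schemes. So there is an exact sequence $0\to\cI_{D'}(-1)\to\cI_D\to\cO_{H_1}(-e_1)\to0$. By induction $H^1_*(\cI_D)=0$, and $h_D(n)$ is the number of pairs $(j,k)$ with $1\le j\le e_k$ and $j+k-2=n$. This number is $h_\gamma(n)$.
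\end{proof}

\begin{corollary}\label{all}
Let $h_1,h_2$ be any two $h$-vectors. The maximum of $\#(C_1\cap C_2)$, over all ACM curves with these $h$-vectors and no common component, is
\[
\sum_{a,b\ge0}\min(h_1(a),h_2(b)).
\]
It is reached by unions of lines meeting transversally, and every pair reaching it has an ACM union.
\end{corollary}

\begin{proof}
For large $m$, Bertini's theorem gives an integral surface of degree $m$ containing $C_1\cup C_2$. The $m$-types $\alpha,\beta$ are then fixed sequences followed by zeros, and the definition of $B_m$ reduces to
\[
B_m=\sum_{i,j}\min(\alpha_i,\beta_j)=\sum_{k\ge1}\lambda_k\mu_k,
\]
where $\lambda_k=\#\{i\mid\alpha_i\ge k\}$ and $\mu_k=\#\{j\mid\beta_j\ge k\}$. The nonzero $\lambda_k$ are strictly decreasing, so $h_1(n)\ge k$ exactly for $k-1\le n\le\lambda_k+k-2$. Hence $\lambda_k=\#\{n\mid h_1(n)\ge k\}$, and similarly for $\mu_k$. So $B_m$ is the stated sum, and Theorem \ref{bounds} (a) gives the bound and the last assertion.

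For sharpness, take general linear forms $y_k,\ell_i,\ell'_j$. Let $C_1$ be the union of the lines $\ell_i=y_k=0$ with $1\le k\le\alpha_i$, and let $C_2$ be the union of the lines $\ell_j'=y_k=0$ with $1\le k\le\beta_j$. By Lemma \ref{planes} they are ACM with $h$-vectors $h_1,h_2$. The lines of $C_1$ and $C_2$ in the plane $y_k=0$ meet in $\lambda_k\mu_k$ points, and all these points are distinct.
\end{proof}

To obtain smooth curves we present ACM sheaves on a surface by square matrices, as in \cite{B}. The idea of forcing a large intersection by relating the matrices of the two curves appears in \cite{MR}.

\begin{theorem}\label{existB}
Let $h_1,h_2$ be of decreasing type, and let $m\le\min(t_1,t_2)+1$ be admissible for both. Then there is a normal surface $X$ of degree $m$ containing smooth irreducible ACM curves with $h$-vectors $h_1,h_2$ that meet transversally in $B_m(h_1,h_2)$ points.
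\end{theorem}

\begin{proof}
For $m=1$ take two general plane curves. Let $m\ge2$ and $R=\kk[x_0,\dots,x_3]$. Let $(a_j)$, $(b_j)$ be the $m$-characters, and put
\[
\gamma=\alpha+\beta^*,\qquad a'_j=a_j-\gamma_j=m-1-b_{m+1-j}.
\]
Choose linear forms $y_0,y_1,\dots,y_{\max\gamma}$, and put $q_j=y_1\cdots y_{\gamma_j}$. Define $m\times m$ matrices by
\[
\Phi_{ij}=c_{ij}\prod_{\gamma_i<k\le\gamma_j}y_k,\qquad
\Psi_{ij}=c_{ij}\prod_{\gamma_j<k\le\gamma_i}y_k,
\]
where $c_{ij}$ is a form of degree $1+\min(a_j-a_i,a'_j-a'_i)$. For $i\le j$ this degree is positive, and $c_{ij}$ is arbitrary. For $i=j+1$ the degree is $0$ or $1$, and we set $c_{ij}=1$ or $y_0$ accordingly. For $i>j+1$ we set $c_{ij}=0$.

With $Q=\operatorname{diag}(q_j)$ we have $Q\Phi=\Psi Q$. So $\Phi$ and $\Psi$ have the same principal minors, and in particular the same determinant. Let $X$ be the surface of degree $m$ that it defines. The matrix $Q$ induces a homomorphism from $M$ to $M'$, where
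\begin{align*}
M&=\coker\big(\Phi:\textstyle\bigoplus R(-a_j-1)\to\bigoplus R(-a_i)\big),\\
M'&=\coker\big(\Psi:\textstyle\bigoplus R(-a'_j-1)\to\bigoplus R(-a'_i)\big).
\end{align*}
We show that general $y_k$ and $c_{ij}$ give the required surface.

\smallskip
\emph{Step 1: $X$ is normal.} Specialize every $y_k$ to one variable $y$, and the $c_{jj}$ to general linear forms $\ell_j$ in the other three variables. Take $c_{1m}$ to be a power of $y$, and the other $c_{ij}$ with $i<j$ to be zero. We get the surface $X_0:\ell_1\cdots\ell_m\pm y^m=0$, which is singular only at the points $y=\ell_i=\ell_j=0$. So $X_0$ and the general $X$ have isolated singularities, and are normal and integral.

\smallskip
\emph{Step 2: the linear systems.} On any normal member of the family, $M$ and $M'$ are maximal Cohen--Macaulay modules of rank one. Put $\cL_1=\widetilde M^\vee$ and $\cL_2=\widetilde{M'}$. The module $M^\vee$ is presented by the transpose of $\Phi$, with generators in degrees $m-1-a_j$. Likewise $M'^\vee$ is presented by the transpose of $\Psi$, with generators in degrees $b_j$. A nonzero section of $\cL_1$ or $\cL_2$ vanishes on a curve whose ideal in $R/I_X$ is isomorphic to $M$ or $M'^\vee$. By \eqref{character}, this curve is ACM with $h$-vector $h_1$ or $h_2$ respectively.

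Both sheaves are generated by global sections. Indeed, if the $j$-th generator of $M^\vee$ has positive degree, then $a_j\le m-2<t_1$. Such a value occurs only once in the $m$-character and is not the largest. So $a_{j+1}=a_j+1$ and $\Phi_{j+1,j}=1$, and row $j+1$ of $\Phi$ expresses this generator in terms of later ones. In the same way, if the $j$-th generator of $M'$ has positive degree, then $\Psi_{j,j-1}=1$, and column $j-1$ of $\Psi$ expresses it in terms of earlier ones.

\smallskip
\emph{Step 3: the curve $C_i$ of a general section of $\cL_i$ is smooth.} These curves form a flat family over an irreducible space of matrices and sections. So it suffices to treat $X_0$, and by Bertini's theorem we need only look at a point $P:y=\ell_i=\ell_j=0$. The other diagonal entries are units at $P$. After eliminating them, either sheaf is presented near $P$ by a matrix
\[
\begin{pmatrix}\ell_i&\epsilon y^c\\ \epsilon'y^{c'}&\ell_j\end{pmatrix}
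\]
with units $\epsilon,\epsilon'$. If $cc'=0$, the sheaf is invertible at $P$ and the general curve misses $P$. Otherwise a general section has two unit coordinates $g_1,g_2$. The ideal of its curve then contains $g_2\ell_i-g_1\epsilon'y^{c'}$ and $g_1\ell_j-g_2\epsilon y^c$, whose differentials at $P$ are independent. This proves smoothness. ACM curves are connected, so the curves are irreducible.

\smallskip
\emph{Step 4: transversality.} Fix general $y_k$. We claim that for general $c_{ij}$, at every point $P$ one of $\Phi(P),\Psi(P)$ has corank at most one. Both matrices vanish below the subdiagonal, and a matrix of this shape with no zero on the subdiagonal has corank at most one. This settles the points on none of the planes $y_k=0$.

In general, cutting at the zeros of the subdiagonal makes $\Phi(P)$ block triangular, with diagonal blocks of corank at most one. The diagonal entries are arbitrary, so the singularity of distinct blocks imposes independent conditions on the $c_{ij}$. Corank at least two therefore imposes at least two conditions. This settles the points on two or more planes, which form a set of dimension one.

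For $P$ on exactly one plane $y_k=0$ we need three conditions. If $k=0$, use the blocks just described. If $k\ge1$, cut $\{1,\dots,m\}$ into maximal intervals on which $\gamma_j\ge k$ (high) or $\gamma_j<k$ (low). Then $\Phi(P)$ is block upper triangular when the high intervals are listed first, and $\Psi(P)$ is so when the low ones are listed first, each group keeping its natural order. The diagonal blocks have corank at most one, and their determinants are the same for the two matrices.

Three singular blocks impose three conditions. Suppose there are exactly two, $J$ and $J'$, with $J$ first in the natural order. For at least one of the two matrices, $J$ also comes first in the triangular order, and the $(J,J')$ block $T$ at $P$ is arbitrary. Let $\xi$ span the left kernel of the block $J$, and let $\eta$ span the right kernel of the block $J'$. After eliminating the invertible blocks, we see that this matrix has corank two only when $\xi T\eta$ takes one value, which does not depend on $T$. This is a third condition, and the claim follows.

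Thus at each singular point of $X$ one of the $\cL_i$ is invertible, and the general $C_i$ misses that point. On the smooth locus both linear systems are free of base points. So the general $C_1$ and $C_2$ meet transversally.

\smallskip
\emph{Step 5: the union.} The map $M\to M'$ is a nonzero section of $\cO_X(C_1+C_2)$. Its divisor $D$ has degree $d_1+d_2=\sum\gamma_j$. For $1\le k\le\max\gamma$, let $\Psi_k$ be the principal submatrix of $\Psi$ on $\{j\mid\gamma_j\ge k\}$, and let $P_k$ be the plane curve $y_k=\det\Psi_k=0$. Modulo $y_k$, the rows of $Q$ with $\gamma_i\ge k$ vanish, and these rows of $\Psi$ vanish outside $\Psi_k$. Hence $\coker(M\to M')$ surjects onto $\coker\Psi_k\otimes R/(y_k)$, and $D$ contains the support of $P_k$.

For $k<l$, the form $\det\Psi_l$ divides $\det\Psi_k$ modulo $y_l$, so $P_l\cap\{y_k=0\}\subset P_k$. The other hypotheses of Lemma \ref{planes} are open conditions. They hold when $c_{ij}=0$ for $i<j$, since $\det\Psi_k$ is then a product of general linear forms. Comparing degrees gives $D=\bigcup P_k$, and this curve is ACM with $h$-vector $h_\gamma$. As $\cI_{C_1\cup C_2,X}\cong\cI_{D,X}$, the same is true of $C_1\cup C_2$. By Lemma \ref{section} and \eqref{BG}, $\#(C_1\cap C_2)=B_m$.
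\end{proof}

Theorems \ref{bounds} (a) and \ref{existB} solve the restricted problem of \cite[Remark 8.2]{HM}, in which the degree $m$ of a common integral surface is prescribed, for all $m\le\min(t_1,t_2)+1$.

\begin{theorem}\label{existB'}
Let $h_1,h_2$ be of decreasing type, with $\max(t_1,t_2)\ge s_1+s_2-1$. Then there are smooth irreducible ACM curves with these $h$-vectors that satisfy the hypothesis of Theorem \ref{bounds} \textup{(b)} and meet transversally in $B'(h_1,h_2)$ points.
\end{theorem}

\begin{proof}
The statement is symmetric, so assume $t_2\ge t_1$. Put $m=s_1+s_2$ and $\gamma=(\alpha,\beta)$. Choose general planes $H_k:y_k=0$. Let $X_1$ be the surface
\[
\ell_1\cdots\ell_{s_1}=c_1\,g\prod_{\alpha_{s_1}<k\le\alpha_1}y_k,
\]
where the $\ell_i$ are general linear forms, $g$ is a product of $s_1-\alpha_1+\alpha_{s_1}$ further general linear forms, and $c_1$ is a general constant. No four of the linear forms vanish together, so $X_1$ is smooth by Bertini's theorem. Let $D_1\subset X_1$ be the union of the plane sections $X_1\cap H_k$ for $1\le k\le\alpha_{s_1}$ and of the lines $\ell_i=y_k=0$ for $\alpha_{s_1}<k\le\alpha_i$. Define $D_2\subset X_2$ in the same way from $\beta$, with the same $y_k$ and with new general choices of the other data.

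Lemma \ref{planes} applies to $D_1$, $D_2$ and $D=D_1\cup D_2$, and $D_i$ meets $X_{3-i}$ transversally. Indeed, the required incidences hold by construction, and the open conditions hold already for $c_1=c_2=0$. So these three curves are ACM, with $h$-vectors $h_1$, $h_2$ and $h_\gamma$.

Every entry $n_j=\gamma_j^++j-1$ of the $m$-character of $h_\gamma$ is at least $m-1$. For $j\le s_2$ this follows from $\gamma_j^+\ge\beta_j\ge t_2-j+1$. For $j>s_2$ we have $\gamma^+_j\ge\min(\beta_{s_2},\alpha_{j-s_2})$, whence $n_j\ge\min(t_2,t_1+s_2)$.

Let $X=X_1\cup X_2$. Over a Noether normalization of $R/I_X$, the module $I_D/I_X$ is free on generators of degrees $n_j$. Its dual over $R/I_X$ is therefore generated in degrees $m-1-n_j\le0$. So $\mathcal{H}om(\cI_{D,X},\cO_X)$ is generated by global sections.

A section $\theta$ of this sheaf induces a section of $\cO_{X_i}(D_i)$, first outside the finite set $D\cap X_1\cap X_2$ and then everywhere by normality. The resulting linear system on $X_i$ contains $D_i$. Its base points lie in $D_i\cap X_{3-i}$, where $D_i$ is smooth. So for general $\theta$ we obtain smooth curves $C_i\sim D_i$, with $C_i$ transversal to $X_{3-i}$. In particular $C_i$ is irreducible and ACM with $h$-vector $h_i$, and $C_1\cap C_2$ is reduced.

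The image of $\theta$ is isomorphic to $\cI_{D,X}$, so it defines an ACM curve with $h$-vector $h_\gamma$. This curve agrees with $C_1\cup C_2$ outside a finite set. Neither has embedded or isolated points, so they are equal. We conclude by Lemma \ref{section} and \eqref{BG}.
\end{proof}

\section{Curves with the same initial degree}

The numbers $B_m$ do not decrease with $m$ in general. So Theorem \ref{bounds} does not by itself show that a surface of least degree is the best choice. To prove this we must use the integrality of the curves.

\begin{theorem}\label{strict}
Let $C_1,C_2$ be integral ACM curves, both of initial degree $s$. If no surface of degree $s$ contains both, then $\#(C_1\cap C_2)<B_s(h_1,h_2)$.
\end{theorem}

We fix notation for the proof. Cut by the generic plane, which is defined over the function field $K$ of the dual projective space, and work over $\overline K$. The Galois group of $K$ acts on the section $Z_i$ of $C_i$ as the full symmetric group \cite{Ha}. Let $Z=Z_1\cup Z_2$ have $h$-vector $h$ and initial degree $m\ge s$.

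Let $h_*=h_{\alpha+\beta^*}$, formed with the $s$-types. Then $h_i\le h_*\le s$. Put
\[
\delta(n)=\sum_{l\ge n}h(l)=h^1(\cI_Z(n-1)),\qquad\delta_*(n)=\sum_{l\ge n}h_*(l),\qquad e(n)=\delta(n)-\delta_*(n).
\]
Then $G(h)-G(h_*)=\sum_{n\ge1}e(n)$. For $k\ge s$, let $(a_j)$, $(b_j)$ be the $k$-characters of $h_1,h_2$, and define
\[
\psi_k(\tau)=\sum_{j=1}^k(\tau-a_j-b_{k+1-j})_+.
\]
This counts the triples $(j,a,b)$ with $a+b=\tau-1$, $a\ge a_j$ and $b\ge b_{k+1-j}$. Counting for fixed $(a,b)$ by means of \eqref{character} gives
\begin{equation}\label{psi}
\psi_k(\tau)=\sum_{\substack{a+b=\tau-1\\ a,b\ge0}}\big(\min(a+1,\,b+1,\,k,\,\tau+1-k)-h_1(a)-h_2(b)\big)_+.
\end{equation}

In the next two lemmas we assume that $Z$ lies on an integral curve of degree $m$. We fix $n>m$ with $0<h(n)<s$, and we put
\[
r=h(n),\qquad\tau=n+r,\qquad\epsilon=\binom{r+1}2-\delta(n).
\]

\begin{lemma}\label{first}
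We have $e(n)\le\psi_s(\tau)-\epsilon$ and $\epsilon\ge\psi_m(\tau)$.
\end{lemma}

\begin{proof}
Let $\sigma_1\le\dots\le\sigma_s$ be the numbers $a_j+b_{s+1-j}$ formed with the $s$-characters. The $s$-character of $h_*$ consists of the numbers $\sigma_i-i+1$. Hence
\[
\delta_*(n)=\sum_{i=1}^s(\sigma_i-i+1-n)_+\ge\sum_{i=1}^r(\sigma_i-\tau)+\binom{r+1}2\ge\binom{r+1}2-\psi_s(\tau).
\]
This is the first inequality.

Let $(n_j)$ and $\nu$ be the $m$-character and $m$-type of $h$. Exactly $r$ of the $n_j$ exceed $n$, and $m$ is admissible, so $n_{m-r}=n$ and $n_{m-r+1}=n+1$. Thus $\nu_{m-r}=\nu_{m-r+1}=c$, where $c=\tau-m+1$. As $\nu$ is non-increasing,
\[
\epsilon=\sum_{j>m-r}(c-\nu_j)=\sum_{j=1}^m(c-\nu_j)_+.
\]
Let $\gamma$ be the sequence $\alpha+\beta^*$ formed with the $m$-types. By Proposition \ref{one} we have $h\preceq\gamma$, so the last sum is at least $\sum_j(c-\gamma_j)_+=\psi_m(\tau)$.
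\end{proof}

The next lemma attaches a rank two bundle to $Z$, in the spirit of Ellia and Peskine \cite{EP}. It uses the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}: a semistable rank two bundle on $\PP^2$ splits on a general line into two summands whose degrees differ by at most one.

\begin{lemma}\label{second}
If $h(n-1)=r+1$ and $\tau\ge2s$, then $e(n)\le0$.
\end{lemma}

\begin{proof}
Let $0\to\cF_1\to\cF_0\to\cI_Z\to0$ be the sheafified minimal free resolution, taken over $K$. Write $\cF_i=\cF_i'\oplus\cF_i''$, where $\cF_i'$ collects the summands $\cO(-l)$ with $l\le n$. Let $\cE=\cF_0'/\cF_1'$. It maps to $\cI_Z$, and $H^0(\cE(l))=H^0(\cI_Z(l))$ for $l\le n$. For $l=n-2,n-1,n$ this space has dimension $\chi(\cE(l))$. Taking differences, we get
\[
l+1-h(l)=(l+1)\operatorname{rank}\cE+c_1(\cE)\qquad(l=n-1,\ n).
\]
So $\cE$ has rank two and $c_1(\cE)=-\tau-1$. It is locally free outside $Z$.

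\smallskip
\emph{Case 1: $\cE$ is not locally free.} Since $\cE$ is defined over $K$, it fails to be free at every point of one of the $Z_i$, say of $Z_1$. At a point $P\in Z_1$, the map $\cF_1\to\cF_0$ has a one-dimensional kernel on the fibre, and this kernel must lie in the fibre of $\cF_1'$. Dually, $(\cF_1'')^\vee\to\mathcal{E}xt^1(\cI_Z,\cO)$ vanishes at $P$.

The space of linear relations among the conditions that $Z$ imposes on forms of degree $n-1$ is $H^1(\cI_Z(n-1))^*=\Ext^1(\cI_Z,\cO(-n-2))$. It is a quotient of $\Hom(\cF_1,\cO(-n-2))=\Hom(\cF''_1,\cO(-n-2))$. So no such relation involves a point of $Z_1$. Therefore $\delta(n)=\sum_{l\ge n}h_2(l)\le\delta_*(n)$.

\smallskip
\emph{Case 2: $\cE$ is locally free.} As $h(n)<m$, some form of degree $n$ through $Z$ is prime to the integral curve of degree $m$. So the forms of degree $n$ through $Z$ have finitely many common zeros. We obtain an exact sequence
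\begin{equation}\label{serre}
0\to\cO(-\tau-1)\to\cE\to\cI_{Z'}\to0,
\end{equation}
where $Z'\supset Z$ is a zero-dimensional local complete intersection. Since $\chi(\cE(n-1))=\chi(\cI_Z(n-1))+\delta(n)$ and $\chi(\cO(-r-2))=\binom{r+1}2$, we find $\deg Z'-\deg Z=\epsilon$. Let $Z_1'$ be defined by $\cI_{Z'}:\cI_{Z_2}$, and let $h_1'$ be its $h$-vector. Then $Z_1'\supset Z_1$, so $h_1'\ge h_1$. As $Z'$ is Gorenstein, $\deg Z_1'=\deg Z'-d_2=d_1+\epsilon$.

On a general line $L$, write $\cE|_L=\cO(-p)\oplus\cO(-q)$, with $p\le q$ and $p+q=\tau+1$. We claim $p\ge s$. If $\cE$ is semistable, this follows from $q-p\le1$ and $\tau\ge2s$. If not, the least $p'$ with $H^0(\cE(p'))\ne0$ satisfies $2p'<\tau+1$. A nonzero section of $\cE(p')$ has finitely many zeros, so $p=p'$. By \eqref{serre} it gives a curve of degree $p$ through $Z$. So $p\ge m\ge s$.

On $L$, the map $\cE\to\cO$ is given by two coprime binary forms of degrees $p,q$. Let $T$ be the quotient of the coordinate ring of $L$ by these forms. For $a+b=\tau-1$, the multiplication $T_a\times T_b\to T_{\tau-1}$ is a perfect pairing of spaces of dimension $\min(a+1,b+1,p)$. By \eqref{serre}, every form through $Z'$ lifts to $\cE$, so it maps to zero in $T$. Hence the images of $(I_{Z_1'})_a$ and $(I_{Z_2})_b$ are orthogonal. Their codimensions are at most $h_1'(a)$ and $h_2(b)$. Therefore
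\[
h_1'(a)+h_2(b)\ge\min(a+1,b+1,s)\qquad(a+b=\tau-1).
\]
By \eqref{psi} we get $\epsilon=\sum_a(h_1'(a)-h_1(a))\ge\psi_s(\tau)$. Now Lemma \ref{first} gives $e(n)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Bezout's theorem gives $\#(C_1\cap C_2)\le s\min(d_1,d_2)$. If $\max(d_1,d_2)>s^2$, this is less than $B_s$ by \eqref{lower}. So assume $d_1,d_2\le s^2$. Then $\binom{m+1}2\le2s^2$, so $m\le2s-1$.

Let $Y$ be a curve of degree $m$ through $Z$, defined over $K$. By minimality of $m$, it is reduced, and each component over $\overline K$ contains a point of $Z$ lying on no other component. The union of a Galois orbit of components thus contains $Z_1$ or $Z_2$, and has degree at least $s$. So there is only one orbit.

Suppose that $Y$ is reducible. Some point of $Z$, say of $Z_1$, lies on exactly one component, and hence so does every point of $Z_1$. The components then define a partition of $Z_1$ invariant under the symmetric group, so there are $d_1\geq 2$ of them. Now $\binom{s+1}2\le d_1\le m\le2s-1$ forces $s=2$ and $d_1=m=3$, and then $h$ is $1,2,3$ or $1,2,3,1$. We have shown that either $Y$ is integral, or $m>s$ and $h(n)=0$ for all $n>m$.

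If $m=s$, then $G(h)\le G(h_*)$ by Proposition \ref{one} and Lemma \ref{convex}. Moreover $C_1\cup C_2$ is not ACM, since otherwise it would have initial degree $s$. So the inequality of Lemma \ref{section} is strict, and we are done by \eqref{BG}.

Now let $m=s+u$ with $u\ge1$. We will prove $G(h)\le G(h_*)-u^2$, which suffices. Note that $e(n)=\sum_{l<n}(h_*(l)-h(l))$. So $e(n)=0$ for $n\le s$, and $e(n)\le-\binom{n-s+1}2$ for $s<n\le m$. Hence
\[
\sum_{n\le m}e(n)\le-\binom{u+2}3.
\]

Suppose $n>m$ and $e(n)>0$. Then $h(n)>0$, so $Y$ is integral and $h$ is of decreasing type. Also $h(n)<s$, since otherwise $h\ge h_*$ in all degrees up to $n$. Put $\tau=n+h(n)$ and $v=\tau-2s$. By Lemma \ref{first}, $e(n)\le\psi_s(\tau)-\psi_m(\tau)$.

In formula \eqref{psi} for $\psi_s(\tau)$, only terms with $a,b\ge s$ can be nonzero. So $v\ge1$, and there are $v$ such terms. In each of them the minimum is $s$ for $k=s$, and it is at least $s-(u-1-v)_+$ for $k=m$. It follows that
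\[
1\le v\le u-2\qquad\text{and}\qquad e(n)\le v(u-1-v).
\]
By Lemma \ref{second} and decreasing type, $h(n-1)\ge h(n)+2$. So the function $l+h(l)$ drops strictly from $l=n-1$ to $l=n$. This function is non-increasing on the range $l\geq m$, $0<h(l)<m$. Hence different such $n$ give different $v$, and
\[
G(h)-G(h_*)\le-\binom{u+2}3+\sum_{v=1}^{u-2}v(u-1-v)=-\binom{u+2}3+\binom u3=-u^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each case the degree named in the theorem is the least integer admissible for both $h$-vectors. By Proposition \ref{one}, no integral surface of smaller degree can contain the two curves.

(a) A surface of degree $s$ containing $C_1$ is integral. So the result follows from Theorems \ref{bounds} (a), \ref{existB} and \ref{strict}.

(c) Let $X_2\supset C_2$ be a surface of degree $s_2$; it is integral. If $C_1\not\subset X_2$, then $\#(C_1\cap C_2)\le d_1s_2<B_{s_2}$ by \eqref{lower}. If $C_1\subset X_2$, apply Theorem \ref{bounds} (a). Sharpness is Theorem \ref{existB}.

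(b) Let $f_i$ be the irreducible equation of a surface $X_i\supset C_i$ of degree $s_i$. Since $s_1<s_2<t_1$, neither surface contains the other curve. So Theorems \ref{bounds} (b) and \ref{existB'} give everything except the surface of degree $\max(t_1,t_2)$ through an extremal union $C$.

The rest of the argument is symmetric, so assume $t_2\ge t_1$. It suffices to find $g\in I_C$ of degree $t_2$ not divisible by $f_2$. Indeed, an irreducible factor of $g$ vanishing on $C_2$ then has degree at least $t_2$, so $g$ is irreducible.

If $\beta_{s_2}\ge\alpha_1$, then $B'=d_1s_2$, so $C_1\cap X_2\subset C_2$. As $C_1$ is ACM, this gives $I_{C_2}\subset I_{C_1}+(f_2)$. So every element of $I_{C_2}$ is congruent modulo $f_2$ to an element of $I_C$, and $g$ exists.

If $\beta_{s_2}<\alpha_1$, then $C$ has $h$-vector $h_{(\alpha,\beta)}$, whose $(s_1+s_2)$-character contains $\beta_1=t_2$. So some $g\in I_C$ of degree $t_2$ is not divisible by $f_1f_2$. If $g=f_2g'$, then $g'\in I_{C_1}$ has degree $t_2-s_2<\beta_{s_2}<t_1$. Then $f_1$ divides $g'$, a contradiction.
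\end{proof}

\begin{example}
(a) Let $h_1=h_2=1,2,3,4,5,6,3,2,1$. The $6$-type is $(6,5,4,4,4,4)$, so $N(h_1,h_2)=120+5=125$. Every extremal union has $h$-vector
\[1,2,3,4,5,6,6,6,6,6,5,3,1.\]
The bound $p_a(C)\le G_{CM}(54,6)$ of \cite{HM} allows $131$ points.

(b) More generally, let $k$ be odd and $h_1=h_2=1,2,\dots,2k,k,k-1,\dots,1$. Then
\[
N(h_1,h_2)=k(k+1)(3k+1)+\tfrac16k(k-1)(2k-1),
\]
which is smaller than the bound of \cite{HM} by $(k^3-k)/4$.
\end{example}

\section{Open problems}

For $t_1\le s_2-2$ and $d_2>s_2^2$, the proof of Theorem \ref{main} (c) still gives $N(h_1,h_2)\le B_{s_2}(h_1,h_2)$. But equality can fail. The following example shows this, and it also shows that the hypothesis $m\le\min(t_1,t_2)+1$ of Theorem \ref{existB} cannot be relaxed by one.

\begin{example}
Let $h_1=1,1$ and $h_2=1,2,3,4,4,3,2$. The $4$-types are $(1,1,0,0)$ and $(5,5,5,4)$, so $B_4=11$. An integral curve $C_2$ with this $h$-vector has degree $19$ and lies in a complete intersection of a quartic and a quintic. An integral conic meeting $C_2$ in $11$ points would lie on both surfaces, which is impossible for reasons of degree. So $N(h_1,h_2)\le10$.
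\end{example}

\begin{problem}
(a) Find $N(h_1,h_2)$ when $t_1\le s_2-2$, and for the finitely many other pairs, for each $s_1<s_2$, that Theorem \ref{main} omits.

(b) For the extremal pairs of Theorem \ref{main}, can $C_1\cap C_2$ be obtained from a complete intersection by ascending Gorenstein biliaisons? This is \cite[Problem 8.1 (b3)]{HM}, which we have not addressed.
\end{problem}

\end{document}
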